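\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\spanop}{span}

\title[Automorphisms of Lusztig varieties]
{Automorphism groups and a Torelli theorem for regular semisimple Lusztig varieties}
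\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the identity component of the automorphism group of every regular semisimple Lusztig variety, smooth or singular, in all Lie types.
For an irreducible proper Lusztig subvariety of the flag variety of a simple group it is the maximal torus, except for one family of divisors in type C, where it can be a larger Levi subgroup.
Under a condition on the Weyl group element, we also show that isomorphisms extend to the flag variety, and in type A we deduce a Torelli theorem.
\end{abstract}
\maketitle

\section{Introduction}
A Lusztig variety consists of the flags whose position relative to their image under a fixed group element is bounded in the Bruhat order.
These varieties are the fibers of the maps that define character sheaves \cite{LusCS}.
Let $G$ be a complex simple group of adjoint type, with Borel subgroup $B$, maximal torus $T\subset B$, and Weyl group $W$.
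For $w\in W$ and $s\in G$, put
\[
	Y_w(s)=\{gB\in G/B\mid g^{-1}sg\in\overline{BwB}\}.
\]
We take $s\in T$ to be regular, so that $T$ acts on $Y_w(s)$.
The longest element $w_0$ gives $G/B$, and a Coxeter element gives the toric variety of the Weyl chambers.
In type A, every regular semisimple Hessenberg variety is of this form \cite{ANupdate}.

The variety $Y_w(s)$ has the same singularities as the Schubert variety $X_w$ \cite{LusTwo,BHL}.
Its intersection cohomology carries a monodromy action of $W$, which Abreu and Nigro related to characters of Kazhdan--Lusztig basis elements \cite{ANHecke}.
Brosnan, Hong, and Lee \cite{BHL} proved vanishing theorems for line bundles on $Y_w(s)$ and degenerated it to a Hessenberg variety; they mention the moduli of Lusztig varieties as a possible application.
Other degenerations are studied in \cite{KSS}.

The first questions in such a moduli problem are what the automorphisms of $Y_w(s)$ are, and how much of the pair $(w,s)$ the abstract variety remembers.
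The results known to us concern Hessenberg varieties.
In type A, Jang, Kuroki, Masuda, Sato, and Zeng \cite{JKMSZ} found the reductive part of the identity component $\Aut^0$ and bounded the component group.
Masuda, Sato, and Zeng \cite{MSZ} then proved that $\Aut^0$ is the torus for all connected ones other than $G/B$.
Brosnan, Escobar, Hong, Lee, Lee, Mellit, and Sommers \cite{BEHLLMS} computed $\Aut^0$ for Hessenberg divisors in all types and classified these divisors up to isomorphism in type A.
All these varieties are smooth, whereas Lusztig varieties are usually singular.

We determine $\Aut^0(Y_w(s))$ for all $G$, $w$, and regular $s$.
One reduces at once to the case where $w\ne w_0$ involves every simple reflection $\sigma_i$.
Theorem~\ref{thm:main} then states that
\[
	\Aut^0(Y_w(s))=T
\]
outside a single family of divisors for $G=\PSp_{2n}$.
In that family the group is the centralizer of $s-s^{-1}$, which is larger than $T$ for special regular $s$.

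Suppose moreover that $\sigma_i\sigma_j\sigma_i\le w$ for all adjacent nodes $i,j$ of the Dynkin diagram.
We show that every isomorphism from $Y_w(s)$ to another regular semisimple Lusztig variety of $G$ extends to $G/B$.
For $\PGL_n$ with $n\ge5$, this leads to the isomorphism classification and the whole automorphism group (Theorem~\ref{thm:torelli}).
In particular, the variety determines the eigenvalues of $s$ up to a M\"obius transformation.

Much of the argument applies to any irreducible $T$-stable subvariety of $G/B$ that contains all the $T$-fixed points.
For simply laced $G$, it shows that every vector field on such a subvariety comes from $\Lie(G)$ (Theorem~\ref{thm:extension}).

To study a vector field of nonzero weight, we expand it at a fixed point where the weight is antidominant.
This device is taken from \cite[Proposition~5.1]{MSZ}; for short roots we compare the expansion with a second one.
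Automorphisms commuting with $T$ are studied on fixed loci of subtori, as in \cite[Section~4]{MSZ}.
Here we use ratios of extremal Pl\"ucker coordinates, which make sense on singular varieties and reduce the question to rank two.
Once all vector fields are known to come from $G$, passing to iterated singular loci reduces the computation of the stabilizer to the smooth case.

Sections~2 and~3 fix notation and construct the coordinates.
Section~4 treats equivariant isomorphisms, and Section~5 treats vector fields of nonzero weight.
Section~6 finds the root subgroups that preserve a Lusztig variety, and Section~7 decides when two Lusztig varieties of type A coincide.
The main theorems are assembled in Section~8.

\section{Notation and full subvarieties}
Let $\Phi\supset\Phi^+$ be the roots and the roots of $B$.
We write $\alpha_i$ for the simple roots and $\varpi_i$ for the fundamental weights, numbered as in Bourbaki, and $\sigma_\beta$ for the reflection in a root $\beta$.
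Let $Q^+$ be the monoid generated by the $\alpha_i$, and write $\mu\le\nu$ when $\nu-\mu\in Q^+$.
The highest root is $\theta$ and the highest short root is $\vartheta$.
The root subgroups are $U_\alpha$, and $U$ and $U^-$ are generated by the positive and the negative ones.
We use the same letter for an element of $W$ and a representative in $G$.

Throughout, $s\in T$ is \emph{regular}, meaning that $\alpha(s)\ne1$ for all $\alpha\in\Phi$, and $s_x=x^{-1}sx$ for $x\in W$.
Put
\[
	Z_w=\overline{BwB},\qquad X_w=Z_w/B,\qquad \Omega_w=Z_w\cap U^-.
\]
Thus $\Omega_w$ is isomorphic to an open neighborhood of the base point of $X_w$; it is irreducible of dimension $\ell(w)$.
We say that $w$ has \emph{full support} if $\sigma_i\le w$ for all $i$.
All subvarieties carry their reduced structure.

Call a closed subvariety $Y\subset G/B$ \emph{full} if it is irreducible, is $T$-stable, and contains $xB$ for every $x\in W$.
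The space $\Vect(Y)$ of global derivations of $\cO_Y$ is the Lie algebra of the algebraic group $\Aut^0(Y)$ \cite{MO}.

The cell $\cU_x=xU^-B/B$ consists of the points whose $T$-orbit closure contains $xB$.
We let $T$ act on functions by $(tf)(y)=f(t^{-1}y)$.
Then $\cO(\cU_x)$ is a polynomial ring in root coordinates $z_\beta$ of weights $x\beta$, where $\beta\in\Phi^+$.
For a full subvariety $Y$, we put $R_x=\cO(Y\cap\cU_x)$.

\section{Equivariant charts and extremal coordinates}
The following local description is essentially known; see \cite[\S1.6]{LusTwo} and \cite{BHL}.

\begin{lemma}\label{lem:chart}
The map $\Lambda_x(u)=u^{-1}s_xus_x^{-1}$ is a $T$-equivariant automorphism of the variety $U^-$.
It maps every closed $T$-stable subgroup onto itself, and
\[
	xuB\in Y_w(s)\iff\Lambda_x(u)\in\Omega_w .
\]
In particular, $xU_{-\beta}B/B\subset Y_w(s)$ if and only if $\sigma_\beta\le w$, for $\beta\in\Phi^+$.
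If $w$ has full support, then $Y_w(s)$ is full.
\end{lemma}
\begin{proof}
The map $\Lambda_x$ commutes with conjugation by $T$, and its differential $\Ad(s_x)-1$ at the identity is invertible.
Since $\cO(U^-)$ is positively graded by the height of weights, $\Lambda_x$ is an automorphism.
It maps a closed $T$-stable subgroup into itself, hence onto itself.
The equivalence follows from $Z_wT=Z_w$.
The next assertion holds because $U_{-\beta}\setminus\{1\}\subset B\sigma_\beta B$.

Finally, the open sets $Y_w(s)\cap\cU_x\cong\Omega_w$ are irreducible and cover $Y_w(s)$.
If $\sigma_i\le w$, those indexed by $x$ and $x\sigma_i$ meet.
So $Y_w(s)$ is irreducible when $w$ has full support.
\end{proof}

Let $v_i$ be a highest weight vector in the representation of highest weight $\varpi_i$ of the simply connected cover of $G$.
For $\lambda\in W\varpi_i$, let $p_\lambda(g)$ be the coordinate of $gv_i$ along the one-dimensional weight space of weight $\lambda$.
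The cell $\cU_x$ is the locus where $p_{x\varpi_i}\ne0$ for all $i$.
Hence
\[
	\zeta_{x,i}=p_{x\sigma_i\varpi_i}/p_{x\varpi_i}
\]
is a regular function on $\cU_x$ of weight $x\alpha_i$, that is, a nonzero multiple of $z_{\alpha_i}$.

No $p_\lambda$ vanishes identically on a full subvariety $Y$.
Therefore the set of weights of $R_x$ is exactly $xQ^+$, and the weight spaces of weights $0$ and $x\alpha_i$ are $\C$ and $\C\zeta_{x,i}$.
An element of $G$ that fixes $Y$ pointwise lies in $T$ and fixes every $\zeta_{e,i}$, so it is trivial.
Thus the stabilizer $\Stab_G(Y)$ embeds in $\Aut(Y)$.

The next lemma is a weak form of the Chamber Ansatz of Berenstein and Zelevinsky \cite{BZ}.

\begin{lemma}\label{lem:separate}
The functions $\zeta_{x,i}$ separate the points of $\bigcap_{x\in W}\cU_x$.
\end{lemma}
\begin{proof}
Write a point $y$ of this set as $u_xxB$ with $u_x\in xU^-x^{-1}$.
Factor $u_x=va$, where $a\in U_{-x\alpha_i}$ and $v\in x(U^-\cap\sigma_iU^-\sigma_i^{-1})x^{-1}$.
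The element $a\ne1$ is determined by $\zeta_{x,i}(y)$.
There is a unique $a'\in U_{x\alpha_i}$ with $axB=a'x\sigma_iB$, and then $u_{x\sigma_i}=va'$.
So $u_x^{-1}u_{x\sigma_i}=a^{-1}a'$ is determined by $\zeta_{x,i}(y)$.
Multiplying along a word for $w_0$ recovers $u_e^{-1}u_{w_0}$.
Since $u_e\in U^-$ and $u_{w_0}\in U$, this product determines $u_e$.
\end{proof}

For $i\ne j$, put $r=-\langle\alpha_i,\alpha_j^\vee\rangle$.
The coordinates of neighboring charts are related by
\begin{equation}\label{eq:transition}
	\zeta_{x\sigma_j,j}=\zeta_{x,j}^{-1},\qquad
	\zeta_{x\sigma_j,i}=\varphi_{x,i,j}\,\zeta_{x,i}\,\zeta_{x,j}^{\,r},
\end{equation}
where $\varphi_{x,i,j}$ is the $T$-invariant rational function
\[
	\varphi_{x,i,j}=\frac{p_{x\sigma_j\sigma_i\varpi_i}}{p_{x\sigma_i\varpi_i}}
	\left(\frac{p_{x\sigma_j\varpi_j}}{p_{x\varpi_j}}\right)^{-r}.
\]
It equals $1$ when $i$ and $j$ are not adjacent.
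When they are adjacent, consider the affine line
\[
	A_{x,i,j}=x\sigma_iU_{-\sigma_i\alpha_j}B/B\subset\cU_{x\sigma_i}.
\]

\begin{lemma}\label{lem:line}
The function $\varphi_{x,i,j}$ is regular at the points of $A_{x,i,j}\setminus\{x\sigma_iB\}$ and takes a constant nonzero value there.
\end{lemma}
\begin{proof}
Put $y=x\sigma_i$ and $\beta=\sigma_i\alpha_j$, so that $y\sigma_\beta=x\sigma_j\sigma_i$.
The two ratios in the formula for $\varphi_{x,i,j}$ are $p_{y\sigma_\beta\varpi_k}/p_{y\varpi_k}$ for $k=i,j$.
Such a ratio is regular on $\cU_y$, and restricts on the line to a nonzero multiple of $z_\beta^{\langle\varpi_k,\beta^\vee\rangle}$.
The exponents are $r$ for $k=i$ and $1$ for $k=j$.
\end{proof}

We call a full subvariety \emph{thick} if it contains all the lines $A_{x,i,j}$.
By Lemma~\ref{lem:chart}, a full Lusztig variety $Y_w(s)$ is thick exactly when $\sigma_i\sigma_j\sigma_i\le w$ for all ordered pairs of adjacent nodes.

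\begin{example}\label{ex:toric}
Let $G=\PGL_3$.
In terms of the entries of $u\in U^-$, we have $\varphi_{e,1,2}=u_{31}/(u_{21}u_{32})$.
On the Lusztig surface $\{F_\bullet\mid sF_1\subset F_2\}$ this function is the constant $(s_2-s_1)/(s_3-s_1)$, where $s=\operatorname{diag}(s_1,s_2,s_3)$.
All these surfaces are equivariantly isomorphic to one toric surface, but those with different constants are not $T$-translates of each other.
They are not thick.
\end{example}

We now pass to rank two.
Let $Y$ be full, and let $J=\{i,j\}$ be a pair of adjacent nodes, with Weyl group $W_J$ and negative unipotent group $U_J^-$.
Let $R_{x,J}\subset R_x$ be the sum of the weight spaces whose weights lie in the span of $x\alpha_i$ and $x\alpha_j$.
The remaining weight spaces form the ideal generated by the $z_\beta$ with $\beta$ not supported on $J$.
Hence the domain $R_{x,J}$ maps isomorphically onto the coordinate ring of $Y\cap xU_J^-B/B$.

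Let $K_{x,J}\subset\C(Y)$ be its field of fractions.
For $k\in J$ we have $R_x[\zeta_{x,k}^{-1}]=R_{x\sigma_k}[\zeta_{x,k}]$, since both rings are $\cO(Y\cap\cU_x\cap\cU_{x\sigma_k})$.
Comparing weight spaces shows that $K_{x,J}$ depends only on the coset $xW_J$.
In particular, it contains $\zeta_{y,i}$, $\zeta_{y,j}$, $\varphi_{y,i,j}$, and $\varphi_{y,j,i}$ for all $y\in xW_J$.
For $Y=Y_w(s)$, Lemma~\ref{lem:chart} gives
\begin{equation}\label{eq:trdeg}
	\operatorname{trdeg}K_{x,J}=\dim(\Omega_w\cap U_J^-)=\max\{\ell(v)\mid v\in W_J,\ v\le w\}.
\end{equation}

\begin{lemma}\label{lem:generate}
Let $Y=Y_w(s)$ be full.
Suppose that $\sigma_i\sigma_j\sigma_i\le w$ and that $K_{x,J}$ has transcendence degree three.
Then $K_{x,J}=\C(\zeta_{y,i},\zeta_{y,j},\varphi_{y,i,j})$ for some $y\in xW_J$.
\end{lemma}
\begin{proof}
Keep $r=-\langle\alpha_i,\alpha_j^\vee\rangle$.
The orbit $xW_J\alpha_j$ contains $r$ roots whose pairwise differences are roots.
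For $r=2$ take two orthogonal short roots of $\mathrm B_2$, and for $r=3$ take three short roots of $\mathrm G_2$ with sum zero.
Their values at $s$ are distinct and different from $1$, so they are not all $r$-th roots of unity.
We can therefore choose $y\in xW_J$ such that $q=\alpha_j(s_y)^{-1}$ satisfies $q^r\ne1$.

Let $f_i,f_j$ be root vectors for $-\alpha_i,-\alpha_j$, and put $E(b)=\exp(bf_j)$.
We compute in $U_J^-$ modulo the normal subgroup generated by the $U_{-\beta}$ for which $\alpha_i$ has coefficient at least two in $\beta$.
There each $u$ has a unique expression
\[
	u\equiv\exp(m)E(b),\qquad m=\sum_{k=0}^r m_k\frac{(\ad f_j)^kf_i}{k!},
\]
and the elements $\exp(m)$ commute with each other.
Applying $u$ to $v_i$ and $v_j$ shows that, up to nonzero constants, the values of $\zeta_{y,i}$, $\zeta_{y,j}$, and $\zeta_{y\sigma_j,i}$ at $yuB$ are $m_0$, $b$, and $m_r$.
Moreover,
\[
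	\Lambda_y(u)\equiv E(-b)\exp(m')E(qb),\qquad m'=\Ad(s_y)m-m.
\]
By regularity, each $m'_k$ is a nonzero constant multiple of $m_k$.

For $(a,b,a')\in\C^3$, define $u\in U_J^-$ by
\[
	\Lambda_y(u)=\exp(af_i)\,E\bigl((q-1)b\bigr)\exp(a'f_i)\in\Omega_w\cap U_J^-.
\]
Then $m'=a\Ad(E(b))f_i+a'\Ad(E(qb))f_i$, so that $m'_k=b^k(a+q^ka')$.
Up to nonzero constants, $\zeta_{y,i}$, $\zeta_{y,j}$, and $\varphi_{y,i,j}$ therefore pull back to
\[
	a+a',\qquad b,\qquad \frac{a+q^ra'}{a+a'}.
\]
These generate $\C(a,b,a')$, because $q^r\ne1$.
Thus our map from $\C^3$ to the irreducible threefold $Y\cap yU_J^-B/B$ is birational, and the three functions generate $K_{y,J}=K_{x,J}$.
\end{proof}

\section{Equivariant isomorphisms}
Automorphisms of $G$ act on $G/B$, viewed as the variety of Borel subgroups.

\begin{lemma}\label{lem:twist}
Let $f\colon Y\to Y'$ be an isomorphism of full subvarieties such that $f(ty)=\tau(t)f(y)$ for an automorphism $\tau$ of $T$.
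Then $\tau$ preserves $\Phi$, and hence extends to an automorphism of $G$.
If $\tau$ is the identity, then $f(Y\cap\cU_x)=Y'\cap\cU_x$ for all $x$.
\end{lemma}
\begin{proof}
The map $f$ permutes the fixed points, say $f(xB)=x'B$.
By the description of $\cU_x$ in terms of orbit closures, it maps $Y\cap\cU_x$ onto $Y'\cap\cU_{x'}$.
Comparing the weights of the coordinate rings gives $\tau^*(x'Q^+)=xQ^+$.
So $\tau^*$ maps the basis $\{x'\alpha_i\}$ onto the basis $\{x\alpha_i\}$, and every root belongs to such a basis.
If $\tau$ is the identity, then $x'=x$.
\end{proof}

Let $f\colon Y\to Y'$ be a $T$-equivariant isomorphism of full subvarieties.
Since the weight space of $R_x$ of weight $x\alpha_i$ is a line, $f^*\zeta_{x,i}$ is a nonzero multiple of $\zeta_{x,i}$.
By \eqref{eq:transition}, there are constants $c_{x,i,j}\in\C^*$ with
\[
	f^*\varphi_{x,i,j}=c_{x,i,j}\,\varphi_{x,i,j}.
\]
They do not change when $f$ is composed with an element of $T$, and they equal $1$ when $i$ and $j$ are not adjacent.

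\begin{lemma}\label{lem:constants}
If $A_{x,i,j}\subset Y$, then $c_{x,i,j}=1$.
If all the $c_{x,i,j}$ equal $1$, then $f$ is the restriction of an element of $T$.
\end{lemma}
\begin{proof}
The line $A_{x,i,j}$ is the fixed locus in $\cU_{x\sigma_i}$ of the kernel of the root $x\sigma_i\alpha_j$.
If it lies in $Y$, then $f$ maps it injectively into itself and fixes its origin.
Lemma~\ref{lem:line} gives the first assertion.

For the second, compose $f$ with an element of $T$ so that $f^*\zeta_{e,i}=\zeta_{e,i}$ for all $i$.
By \eqref{eq:transition} and induction on $\ell(x)$, we get $f^*\zeta_{x,i}=\zeta_{x,i}$ for all $x$ and $i$.
Lemma~\ref{lem:separate} now shows that $f(y)=y$ on a dense open subset of $Y$.
\end{proof}

\begin{proposition}\label{prop:centralizer}
Let $Y$ be full.
Assume that $G$ is simply laced, or that $Y$ is thick, or that $Y=Y_w(s)$.
Then the centralizer of $T$ in $\Aut(Y)$ is $T$.
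In particular, $\Vect(Y)^T=\Lie(T)$.
\end{proposition}
\begin{proof}
Let $f$ be a $T$-equivariant automorphism of $Y$.
By Lemma~\ref{lem:constants}, it suffices to show that $c_{x,i,j}=1$ when $i,j$ are adjacent and $A_{x,i,j}\not\subset Y$.
For thick $Y$ there is nothing to prove.

Put $J=\{i,j\}$ and $K=K_{x,J}$, and let $d$ be the transcendence degree of $K$.
The functions $\zeta_{x,i}$ and $\zeta_{x,j}$ have independent weights, so they are algebraically independent over $K^T$.
Thus $d\ge2$.
If $d=2$, then $K^T=\C$.
In that case $\varphi_{x,i,j}$ is a nonzero constant on $Y$, and $c_{x,i,j}=1$.

Suppose that $d\ge3$.
If $G$ were simply laced, then $Y$ would contain the threefold $xU_J^-B/B$, whose closure contains $A_{x,i,j}$.
So we are in the case $Y=Y_w(s)$, with $\sigma_i\sigma_j\sigma_i\not\le w$.
Since $W_J$ is dihedral, \eqref{eq:trdeg} gives $d=3$ and $\sigma_j\sigma_i\sigma_j\le w$.
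Lemma~\ref{lem:generate}, with $i$ and $j$ exchanged, yields
\[
	K=\C(\zeta_{y,i},\zeta_{y,j},\varphi_{y,j,i})
\]
for some $y$.
After composing $f$ with an element of $T$, we may assume that $f^*$ fixes the first two generators.
It fixes the third because $A_{y,j,i}\subset Y$.
Hence it fixes $\varphi_{x,i,j}\in K$.
\end{proof}

\section{Vector fields of nonzero weight}
For $\alpha\in\Phi$, let $\partial_\alpha$ be the vector field on $G/B$ generated by a root vector for $\alpha$.
It has weight $\alpha$.
The group $xU^-x^{-1}$ acts simply transitively on $\cU_x$, so the fields $\partial_{-\beta}$ with $\beta\in x\Phi^+$ form a frame on $\cU_x$.

\begin{proposition}\label{prop:weights}
Let $Y$ be full, and let $0\ne\xi\in\Vect(Y)$ have weight $\chi\ne0$.
Then $\chi$ is a root, and $\xi$ is a multiple of $\partial_\chi|_Y$.
\end{proposition}
\begin{proof}
Translating $Y$ by an element of $W$, we may assume that $\mu=-\chi$ is dominant.
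Regard $\xi$ as a section of $T_{G/B}|_Y$.
On $Y\cap\cU_e$ we can write
\[
	\xi=\sum_{\beta\in\Phi^+}h_\beta\,\partial_{-\beta},
\]
where $h_\beta\in R_e$ has weight $\beta-\mu$.
If $h_\beta\ne0$, then $\mu\le\beta\le\theta$.
A nonzero dominant weight below $\theta$ is a weight of the adjoint representation, so $\mu$ is $\theta$ or $\vartheta$.
The coefficient $h_\mu$ is constant, and
\[
	\eta=\xi-h_\mu\partial_{-\mu}=\sum_{\beta>\mu}h_\beta\,\partial_{-\beta}
\]
is again a global section of $T_{G/B}|_Y$.
We must show that $\eta=0$.
This is clear if $\mu=\theta$, so let $\mu=\vartheta\ne\theta$.

Fix a root $\beta>\vartheta$.
We claim that there is $y\in W$ such that $y\Phi^+$ contains all roots greater than $\vartheta$, while $\beta-\vartheta\notin yQ^+$.

Every root greater than $\vartheta$ is long and has positive inner product with $\vartheta$.
In types B, C, and F it follows that $\langle\beta,\vartheta^\vee\rangle=2$, so $\beta-\vartheta$ is orthogonal to $\vartheta$.
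It is therefore a nonempty sum of simple roots orthogonal to $\vartheta$, and the longest element of the stabilizer of $\vartheta$ serves as $y$.
In type $\mathrm G_2$, we have $\vartheta=2\alpha_1+\alpha_2$, and $\beta-\vartheta$ is $\alpha_1$ or $\alpha_1+\alpha_2$.
Take $y=\sigma_1$ or $y=\sigma_2\sigma_1$, respectively; the set $\Phi^+\setminus y\Phi^+$ is then $\{\alpha_1\}$ or $\{\alpha_2,\alpha_1+\alpha_2\}$.
This proves the claim.

All the fields occurring in $\eta$ belong to the frame on $\cU_y$.
Since $\eta$ is regular on $Y\cap\cU_y$ and $Y$ is irreducible, the rational function $h_\beta$ lies in $R_y$.
Its weight is not in $yQ^+$, so $h_\beta=0$.
\end{proof}

\section{Root subgroups preserving a Lusztig variety}
We begin with the exceptional family.
For $G=\PSp_{2n}$, we lift $s$ to $\Sp_{2n}$.
Then $s-s^{-1}$ lies in $\Lie(G)$ and is well defined up to sign.

\begin{lemma}\label{lem:divisor}
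Suppose that $G$ is not simply laced.
\begin{enumerate}
\item If $X_v$ is a smooth divisor, then $G=\PSp_{2n}$ and $v=w_0\sigma_1$.
\item For this $G$ and $v$, the group $\Stab_G(Y_v(s))^0$ is the centralizer of $s-s^{-1}$.
Its roots are the $\varepsilon-\varepsilon'$ for which $(\varepsilon+\varepsilon')(s)=-1$, where $\varepsilon\ne\pm\varepsilon'$ are weights of $\C^{2n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $w_0=-1$, and $X_{w_0\sigma_k}$ is the divisor of $p_{-\varpi_k}$.
Its equation on $\cU_e$ has weight $2\varpi_k$.
If the divisor is smooth, this equation has a linear term, so $2\varpi_k$ is a root.
This happens only in type $\mathrm C_n$ with $k=1$.

Let $\omega$ be the symplectic form and put $S=s-s^{-1}$.
Since $p_{-\varpi_1}(h)$ is proportional to $\omega(v_1,hv_1)$, the variety $Y_v(s)$ is the preimage of the quadric
\[
	\{[p]\in\mathbb P^{2n-1}\mid\omega(p,sp)=0\},\qquad 2\,\omega(p,sp)=\omega(p,Sp).
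\]
The quadric is smooth because $S$ is invertible.
Its stabilizer is the stabilizer of the line $\C S$, whose identity component is the centralizer of the semisimple element $S$.
No long root vanishes on $S$.
For distinct eigenvalues $\lambda,\lambda'$ of $s$, we have $\lambda-\lambda^{-1}=\lambda'-\lambda'^{-1}$ exactly when $\lambda\lambda'=-1$.
\end{proof}

\begin{proposition}\label{prop:stabilizer}
Let $w\ne w_0$.
If a root subgroup $U_\alpha$ preserves $Y_w(s)$, then $G=\PSp_{2n}$ with $n\ge2$, and $w=w_0\sigma_1$.
\end{proposition}
\begin{proof}
Choose $v\le w$ minimal such that $U_\alpha$ preserves $Y_v(s)$.
Suppose that $X_v$ is singular, and let $X_{v'}$ be an irreducible component of its singular locus.
The charts of Lemma~\ref{lem:chart} show that $Y_{v'}(s)$ is a union of irreducible components of the singular locus of $Y_v(s)$.
The connected group $U_\alpha$ preserves each of them, contrary to minimality.
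So $X_v$ is smooth.

Let $-M$ be the set of weights of the tangent space of $X_v$ at the base point, so that $M\subset\Phi^+$ and $|M|=\ell(v)$.
This tangent space is a $B$-module, so $M$ is a lower set for the root order.
As $v\ne w_0$, we have $\theta\notin M$.

The field $\partial_\alpha$ is tangent to $Y_v(s)$ at every fixed point $xB$.
Hence $-x^{-1}\alpha\in M$ whenever this root is positive, and $M$ contains all positive roots of the same length as $\alpha$.
Consequently $G$ is not simply laced, $\alpha$ is short, and $M$ contains every positive root $\beta\le\vartheta$.

In type $\mathrm C_n$, including $\mathrm B_2=\mathrm C_2$, the only other positive root is $\theta$.
So $X_v$ is a smooth divisor, and $w=v=w_0\sigma_1$ by Lemma~\ref{lem:divisor}.

In type $\mathrm G_2$, choose $x$ with $\alpha=-x\vartheta$.
Then $xU_{-\vartheta}B/B\subset Y_v(s)$, so $\sigma_\vartheta\le v$.
Since $\ell(\sigma_\vartheta)=5$, the variety $X_v$ is a smooth divisor.
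This contradicts Lemma~\ref{lem:divisor}.

There remain types $\mathrm B_n$ with $n\ge3$, and $\mathrm F_4$.
In the standard coordinates, $\vartheta=e_1$ and $\theta=e_1+e_2$.
Conjugating $s$ by $W$, we may assume that $\alpha=e_1$.
Let $L\supset T$ be the Levi subgroup of type $\mathrm C_2$ with positive roots $e_1$, $e_2$, $e_1\pm e_2$.
Its flag variety $LB/B$ is a component of the fixed locus of a subtorus of $T$.
Thus $X_v\cap LB/B$ is smooth and stable under $B\cap L$, and so it is a Schubert variety of $L$.
It is a divisor, because $M$ contains $e_1$, $e_2$, and $e_1-e_2$ but not $e_1+e_2$.

The Lusztig variety of $L$ attached to this divisor and to $s$ is $Y_v(s)\cap LB/B$, and $U_{e_1}$ preserves it.
Lemma~\ref{lem:divisor}, applied to the adjoint group of $L$, gives $e_2(s)=-1$.
The reflection in $e_2-e_3$ fixes $\alpha$, so the same argument applied to the reflected $s$ gives $e_3(s)=-1$.
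Then the root $e_2-e_3$ takes the value $1$ at $s$, which contradicts regularity.
\end{proof}

\section{Recovering the eigenvalues in type A}
In this section we work in $\GL_n$, with $B$ upper triangular and $s=\operatorname{diag}(s_1,\dots,s_n)$.
A M\"obius transformation $\gamma\in\PGL_2$ acts birationally on matrices by
\[
	\gamma(h)=(ah+b)(ch+d)^{-1}.
\]
This map commutes with conjugation, and it is a local isomorphism of $\GL_n$ wherever $\gamma(h)$ is defined and invertible.
Hence $\PGL_2$ acts on the set of irreducible closed subvarieties of $\GL_n$ that contain the diagonal torus.

Let $\Gamma_w$ be the identity component of the stabilizer of $Z_w$.
It contains the torus $D$ of scalings $h\mapsto ah$.
So it is $D$, or one of the two Borel subgroups containing $D$, or $\PGL_2$.
Which case occurs is decided by whether $Z_w$, $Z_{w^{-1}}$, both, or neither is stable under $h\mapsto h+b$.

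For sets $R,C$ of equal size, let $\Delta_{R,C}$ be the minor with rows $R$ and columns $C$.
We call it a \emph{lower minor} if $\min R>\max C$.

\begin{lemma}\label{lem:ideal}
The ideal $I_w$ of $\Omega_w$ in $\cO(U^-)$ is generated by certain lower minors of $u$ and of $u^{-1}$.
\end{lemma}
\begin{proof}
Let $h[i,j]$ be the submatrix of $h$ with rows $>i$ and columns $\le j$, and let $\rho_{ij}$ be the rank of $w[i,j]$.
By Fulton's theorem \cite{Fulton}, the minors of size $\rho_{ij}+1$ of the $h[i,j]$ generate the ideal of $Z_w$.
Their restrictions generate $I_w$, since $Z_w\cap U^-B\cong\Omega_w\times B$.
For $j\le i$ they are lower minors.

For $j>i$, let $E_k\subset\cO^n$ be spanned by the first $k$ basis vectors.
Both $u[i,j]$ and $u^{-1}[j,i]$ present the module $\cO^n/(E_i+uE_j)$.
By invariance of Fitting ideals, the minors in question generate the same ideal as the minors of size $\rho_{ij}+1+i-j$ of $u^{-1}[j,i]$.
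\end{proof}

\begin{lemma}\label{lem:mobius}
Let $n\ge5$ and $w\ne w_0$, and suppose that $Y_w(s)$ is thick.
If $Y_w(s)=Y_{w'}(s')$ for a regular diagonal $s'$, then $s'=\gamma(s)$ for some $\gamma\in\PGL_2$.
\end{lemma}
\begin{proof}
In each chart, the pullbacks of $I_w$ and $I_{w'}$ by the respective maps $\Lambda_x$ agree.
In particular, the two ideals have the same weights.
Choose one of these weights, of minimal height.
The weight of a lower minor determines its rows and columns.
So there is a pair $(R,C)$ such that the two weight spaces are spanned by the $\Delta_{R,C}(u^\epsilon)$, with $\epsilon$ running through nonempty subsets $P$ and $P'$ of $\{\pm1\}$.
Pulling back gives
\begin{equation}\label{eq:spans}
	\spanop\{\Delta_{R,C}(u^{-1}s^\epsilon u)\mid\epsilon\in P\}
	=\spanop\{\Delta_{R,C}(u^{-1}s'^{\,\epsilon}u)\mid\epsilon\in P'\}.
\end{equation}
The other charts give the same equality after any simultaneous permutation of the entries of $s$ and $s'$.
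For a diagonal matrix $d$ and $a>b$, we have
\begin{equation}\label{eq:expansion}
	(u^{-1}du)_{ab}=(d_a-d_b)u_{ab}+\sum_{b<c<a}(d_b-d_c)u_{ac}u_{cb}+\cdots,
\end{equation}
where the omitted terms have degree at least three.

Suppose that $|R|\ge2$.
The terms of degree $|R|$ on the left of \eqref{eq:spans} span the line through
\[
	\det\bigl((s_a-s_b)u_{ab}\bigr)_{a\in R,\,b\in C},
\]
because replacing $s$ by $s^{-1}$ only rescales the rows and columns.
Comparing two monomials that differ by a transposition shows that the cross-ratio
\[
	\frac{(s_a-s_b)(s_{a'}-s_{b'})}{(s_a-s_{b'})(s_{a'}-s_b)}\qquad(a,a'\in R,\ b,b'\in C)
\]
is the same for $s$ and $s'$.
By permuting the entries, all cross-ratios agree, and $\gamma$ exists.

Now suppose that $R=\{a\}$ and $C=\{b\}$.
By thickness, $\Omega_w$ contains the negative root subgroups of heights one and two, so $a-b\ge3$.
The left side of \eqref{eq:expansion} is linear in $d$ and vanishes identically exactly when $d_b=\dots=d_a$.
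Consider the subspaces
\[
	E=\spanop\{1,s^\epsilon\mid\epsilon\in P\},\qquad E'=\spanop\{1,s'^{\,\epsilon}\mid\epsilon\in P'\}
\]
of $\C^n$.
By \eqref{eq:spans}, they have the same projection to any four coordinates.
Each has dimension at most three, and by the Vandermonde determinant it projects isomorphically to any set of coordinates of size equal to its dimension.
It follows that $E=E'$.

If this space has dimension two, then $s'$ or $s'^{-1}$ is an affine function of $s$ or $s^{-1}$.
If it has dimension three, then $s'=F(s)s^{-1}$ and $s'^{-1}=F'(s)s^{-1}$ for polynomials $F,F'$ of degree at most two.
The identity $F(X)F'(X)=X^2$ holds at $n\ge5$ points, hence identically.
So $F$ is a monomial, and $s'$ is a multiple of $s$ or $s^{-1}$.
\end{proof}

\begin{lemma}\label{lem:network}
Fix $z\in\C$ and a minor $\Delta$.
Whether $\Delta((ut-z)^{-1})$ vanishes for all $u\in\Omega_w$ does not depend on the invertible diagonal matrix $t$, as long as $z$ is not an entry of $t$.
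\end{lemma}
\begin{proof}
By Jacobi's identity, we may consider a minor of $ut-z$ instead.
Choose a reduced word $(i_1,\dots,i_\ell)$ for $w$.
The products $u=\prod_k(1+b_kE_{i_k+1,i_k})$, where $E_{a,b}$ is a matrix unit, are dense in $\Omega_w$.

The matrix $ut-z$ is the path matrix of the following acyclic network.
There are $n$ wires, and wire $a$ runs from source $a$ to sink $a$.
For $k=1,\dots,\ell$ in turn, a bridge of weight $b_k$ leads from wire $i_k+1$ to wire $i_k$.
The last segment of wire $a$ has weight $t_a$, and its other segments have weight $1$.
Finally, an extra edge of weight $-z$ joins source $a$ directly to sink $a$.
By Lindstr\"om's lemma \cite{Lindstrom}, a minor is the signed sum of the weights of the vertex-disjoint path families with the given sources and sinks.

Fix the set of bridges used by a family.
On a wire that meets one of these bridges, the segments used are determined, and so is the use of the extra edge.
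On any other wire, the only possible choice is between the whole wire and the extra edge, and this choice does not affect the sign.
So each coefficient of the minor, as a polynomial in the $b_k$, is either identically zero or a signed product of factors $z$, $t_a$, and $t_a-z$.
\end{proof}

\begin{proposition}\label{prop:equal}
Let $n\ge5$ and $w\ne w_0$, and suppose that $Y_w(s)$ is thick.
For a regular diagonal $s'$ and $w'\in W$, the following are equivalent.
\begin{enumerate}
\item $Y_w(s)=Y_{w'}(s')$.
\item There is $\gamma\in\PGL_2$ with $\gamma(s)=s'$ and $\gamma Z_w=Z_{w'}$.
\item $(w',s')$ is $(w,\gamma(s))$ or $(w^{-1},\gamma(s)^{-1})$ for some $\gamma\in\Gamma_w$.
\end{enumerate}
\end{proposition}
\begin{proof}
The inversion $\iota(h)=h^{-1}$ maps $Z_w$ to $Z_{w^{-1}}$, so (3) implies (2).
The identity $g^{-1}\gamma(s)g=\gamma(g^{-1}sg)$ shows that (2) implies (1).

Assume (1), and take $\gamma$ from Lemma~\ref{lem:mobius}.
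For $u\in\Omega_w$, Lemma~\ref{lem:chart} gives $us=g^{-1}sg$ with $gB\in Y_w(s)$.
Hence $\gamma(us)=g^{-1}s'g\in Z_{w'}$.

Let $t$ be an invertible diagonal matrix for which $\gamma(t)$ is defined and invertible.
By Lemma~\ref{lem:ideal}, the lower triangular matrix $\gamma(ut)$ lies in $Z_{w'}$ exactly when certain lower minors of $\gamma(ut)^{\pm1}$ vanish.
Each of $\gamma(h)^{\pm1}$ has the form $a+bh$ or $a+b(h-z)^{-1}$, and adding a scalar does not change a lower minor.
So Lemma~\ref{lem:network} extends the inclusion $\gamma(\Omega_wt)\subset Z_{w'}$ from $t=s$ to all such $t$.

The conjugation map $U\times U^-T\to\GL_n$ is \'etale at $(1,s)$.
By a dimension count, the $U$-conjugates of $\Omega_wT$ are therefore dense in $Z_w$.
Thus $\gamma Z_w\subset Z_{w'}$, with equality because $\ell(w)=\ell(w')$.
This proves (2).

Finally, assume (2).
Both $D$ and $\gamma^{-1}D\gamma$ are maximal tori of $\Gamma_w$, so they are conjugate in $\Gamma_w$.
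The normalizer of $D$ in $\PGL_2$ is $D\cup\iota D$.
Hence $\gamma\in\Gamma_w\cup\iota\Gamma_w$, which gives (3).
\end{proof}

\section{Main theorems}
\begin{theorem}\label{thm:extension}
Let $G$ be simple of adjoint type, and let $Y\subset G/B$ be an irreducible closed $T$-stable subvariety containing all the $T$-fixed points.
\begin{enumerate}
\item If $G$ is simply laced, or $Y$ is thick, or $Y=Y_w(s)$, then $\Aut^0(Y)=\Stab_G(Y)^0$.
\item If $Y$ is thick, then every isomorphism from $Y$ onto a full subvariety $Y'$ is induced by an automorphism of $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:centralizer} and~\ref{prop:weights}, every weight space of $\Vect(Y)$ comes from $\Lie(G)$.
So the embedding $\Stab_G(Y)^0\to\Aut^0(Y)$ is surjective on Lie algebras, which proves (1).

Let $f\colon Y\to Y'$ be as in (2).
By (1), both $T$ and $f^{-1}Tf$ are maximal tori of $\Aut^0(Y)\subset G$.
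After composing $f$ with an element of this group, we may assume that they coincide.
By Lemma~\ref{lem:twist}, composing further with an automorphism of $G$ that preserves $T$ makes $f$ equivariant, with a full subvariety as image.
Lemma~\ref{lem:constants} then shows that $f$ is given by an element of $T$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be simple of adjoint type, let $s\in T$ be regular, and let $w\ne w_0$ have full support.
Then
\[
	\Aut^0(Y_w(s))=T,
\]
unless $G=\PSp_{2n}$ with $n\ge2$ and $w=w_0\sigma_1$.
In that case,
\[
	\Aut^0(Y_w(s))=C_G(s-s^{-1})\cong\bigl(\GL_2^{\,k}\times(\C^*)^{n-2k}\bigr)/\{\pm1\},
\]
where $4k$ is the number of eigenvalues $\lambda$ of $s$ such that $\lambda^2\ne-1$ and $-\lambda$ is also an eigenvalue.
Whenever the identity component is $T$, the component group embeds in $\Aut(\Phi)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:extension}, $\Aut^0(Y_w(s))$ is a closed connected subgroup of $G$ containing $T$.
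If it is larger than $T$, it contains a root subgroup, and Proposition~\ref{prop:stabilizer} applies.
Lemma~\ref{lem:divisor} computes the group in the exceptional case.
There the eigenvalues of $s-s^{-1}$ are nonzero and have multiplicity at most two, and exactly $2k$ of them are double.

If the identity component is $T$, then conjugation defines a homomorphism $\Aut(Y_w(s))\to\Aut(T)$.
Its image lies in $\Aut(\Phi)$ by Lemma~\ref{lem:twist}, and its kernel is $T$ by Proposition~\ref{prop:centralizer}.
\end{proof}

For a permutation $w$, put $w^\dagger=w_0w^{-1}w_0$.

\begin{theorem}\label{thm:torelli}
Let $G=\PGL_n$ with $n\ge5$, and let $s,s'\in T$ be regular.
Assume that $w\ne w_0$ and that $\sigma_i\sigma_{i+1}\sigma_i\le w$ for $1\le i\le n-2$.
Then $Y_w(s)\cong Y_{w'}(s')$ if and only if, for some $\gamma\in\Gamma_w$, one of the following holds:
\begin{enumerate}
\item $w'\in\{w,w^\dagger\}$, and $s'$ is conjugate to $\gamma(s)$;
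\item $w'^{-1}\in\{w,w^\dagger\}$, and $s'$ is conjugate to $\gamma(s)^{-1}$.
\end{enumerate}
Moreover, $\Aut(Y_w(s))/T$ is isomorphic to the group of pairs $(\gamma,\epsilon)\in\PGL_2\times\Z/2$ such that $\gamma$ permutes the eigenvalues of $s$, and $\gamma Z_w$ equals $Z_w$ if $\epsilon=0$ and $Z_{w^\dagger}$ if $\epsilon=1$.
For general $s$, the group $\Aut(Y_w(s))$ is thus $T\rtimes\Z/2$ if $w=w^\dagger$, and $T$ otherwise.
\end{theorem}
\begin{proof}
The group $\Aut(G)$ is generated by $G$ and the inverse transpose.
The latter is an involution, acts on flags by taking orthogonal complements, and maps $Y_v(t)$ onto $Y_{v^\dagger}(t)$ for diagonal $t$.
Together with Proposition~\ref{prop:equal}, this shows that (1) and (2) are sufficient.

Conversely, an isomorphism $Y_w(s)\to Y_{w'}(s')$ has irreducible, hence full, image.
By Theorem~\ref{thm:extension}, it is induced by an automorphism of $G$.
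So $Y_w(s)=Y_{w''}(s'')$, where $w''\in\{w',w'^\dagger\}$ and $s''$ is conjugate to $s'$.
The maximal torus containing $s''$ preserves $Y_w(s)$, so it equals $T$ by Theorem~\ref{thm:main}.
Proposition~\ref{prop:equal} now gives (1) or (2).

Likewise, $\Aut(Y_w(s))$ is the stabilizer of $Y_w(s)$ in the normalizer of $T$ in $\Aut(G)$.
This normalizer modulo $T$ is $S_n\times\Z/2$.
The element $(\pi,\epsilon)$ maps $Y_w(s)$ to $Y_w(\pi s\pi^{-1})$ if $\epsilon=0$, and to $Y_{w^\dagger}(\pi s\pi^{-1})$ if $\epsilon=1$.
Condition (2) of Proposition~\ref{prop:equal} gives the stated description, since $\pi$ and $\gamma$ determine each other.
The last assertion holds because no nontrivial M\"obius transformation preserves a general set of $n\ge5$ points.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also determines $\Aut^0(Y_w(s))$ when the support $J$ of $w$ is arbitrary.
In that case $Y_w(s)$ lies in the fibers of $G/B\to G/P_J$ over the $T$-fixed points.
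Its part in the fiber over $xP_J$ is the Lusztig variety of $w$ and $s_x$ for the Levi subgroup, which is a product over the simple factors.
The identity component is the product of those of all these factors.
Each factor is either a flag variety, to which Theorem~\ref{thm:extension} applies, or is covered by Theorem~\ref{thm:main}.

The hypotheses of the other two theorems cannot simply be dropped.
For $G=\PSp_4$, write $\C^4=V_1\oplus V_2$ as a sum of $T$-stable symplectic planes.
The flags whose Lagrangian plane meets both $V_1$ and $V_2$ form a full subvariety.
It is the blowup of $\mathbb P^3$ along two skew lines, so its automorphism group has rank three and does not embed in $G$.
Example~\ref{ex:toric} shows that isomorphisms need not extend in the absence of thickness.
For $n=4$ and $w=3412$, the variety $Y_w(s)$ is defined by $s^{\pm1}F_1\subset F_3$.
It depends only on the span of $1,s,s^{-1}$, which is the reason for assuming $n\ge5$.

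For the Hessenberg divisor $sF_1\subset F_{n-1}$, the group $\Gamma_w$ is the affine group, and Theorem~\ref{thm:torelli} agrees with the classification in \cite{BEHLLMS}.
For the singular variety defined by $F_2\cap sF_2\ne0$, it is all of $\PGL_2$.
We have not classified Lusztig varieties up to isomorphism outside type A, or without thickness.
\end{remark}

\end{document}
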